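# Logarithmic finite-width effects in off-shell $t\bar t$ production at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-top-width effects on resonance-dominated observables in $t\bar t$ production are commonly taken to be of order $\Gamma_t/m_t$ and are evaluated numerically. We show that, once QCD corrections are included, the narrow-width limit is in general approached like $\alpha_s(\Gamma_t/m_t)\ln(m_t/\Gamma_t)$. We derive this term in closed form for every smooth observable of $pp\to e^+\nu_e\mu^-\bar\nu_\mu b\bar b$. It amounts to a universal displacement of the final-state momenta of on-shell Born events. For leptonic observables we also obtain the term $\alpha_s^2(\Gamma_t/m_t)\ln^2(m_t/\Gamma_t)$, which is the leading finite-width effect at next-to-next-to-leading order, where no complete off-shell calculation exists. We sum the corresponding renormalization-group series to all orders. The logarithms cancel in the total cross section, but not in the lepton–bottom invariant mass or the lepton energy, which are used to measure the top-quark mass.

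## 1 Introduction

Three decades after its discovery, the top quark is studied at the LHC with a precision that makes its finite lifetime relevant. Its mass $m$ is measured with an uncertainty well below its width $\Gamma$, while the most accurate differential predictions still treat it as an on-shell particle. It is therefore important to know how this limit is approached.

In the narrow-top-width approximation (NtWA), production and decay are known at next-to-next-to-leading order (NNLO) in QCD [1]. The off-shell process is known at next-to-leading order (NLO) [2,3]. The first off-shell NNLO prediction [4] concerns the inclusive cross section. It uses a pole approximation for the two-loop amplitude and infers the unknown non-factorizable part by matching to the on-shell result. Recent work has also treated width effects near threshold and at the decay endpoint of boosted top quarks [5].

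From their NLO calculation, Denner, Dittmaier, Kallweit and Pozzorini [6] concluded that finite-top-width (FtW) effects are of $\mathcal O(\Gamma/m)$ wherever the resonances dominate. This remains the standard estimate [4], and zero-width extrapolations commonly assume a polynomial in $\Gamma$ [3,7]. It rests on the cancellation of non-factorizable corrections at leading power in $\Gamma/m$ [8].

Three lines of analytical work are close to ours. The leading-power distortion of resonance line shapes is known [9,10]. Near the $e^+e^-\to t\bar t$ threshold, Coulomb rescattering is known to affect top momenta, polarizations and lepton distributions, and has been interpreted in terms of forces [11]. Corrections linear in $\Lambda_{\rm QCD}$ have been studied with renormalon methods [12]. To our knowledge, the logarithms of $\Gamma$ at first subleading power have not been determined for general observables.

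In this article we show that the cross section weighted with a smooth observable $O$ behaves as

$$
\sigma[O]=\sigma_{\rm NtWA}[O]+\frac{\Gamma}{m}\Big[a_{00}+\alpha_s(a_{11}L+a_{10})+\alpha_s^2\big(a_{22}L^2+\mathcal O(L)\big)+\dots\Big],\qquad L=\ln\frac m\Gamma . \tag{1}
$$

We calculate $a_{11}$ for all such observables. For leptonic observables and $m_b\ll m$ we also calculate $a_{22}$ and its renormalization-group continuation. The non-logarithmic terms $a_{00}$ and $a_{10}$ are contained in the existing NLO calculations and are not recomputed.

## 2 Features of off-shell $t\bar t$ production at first order in the width

We consider $pp\to e^+\nu_e\mu^-\bar\nu_\mu b\bar b+X$ with massive bottom quarks, including all resonant and non-resonant diagrams. As in Ref. [3], we vary $\Gamma$ in the complex top-quark mass and multiply the cross section by $(\Gamma/\Gamma_{\rm phys})^2$. All other parameters, including $m_b$ and $\Gamma_W$, stay fixed.

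The weight $O$ is a smooth, $\Gamma$-independent function of the momenta of the leptons and of the bottom quarks or b jets. This covers moments and smeared distributions. It excludes weights that resolve a resonance or a kinematic edge on the scale $\Gamma$. Indices 1 and 2 refer to top and antitop. Their four-velocities are $v_i$, and those of their bottom daughters are $u_i$.

We use the effective theory of unstable particles [13] in dimensional regularization. It separates a hard region, which is Taylor expanded in $\Gamma$, from a soft region, where gluon momenta and residual heavy-quark momenta are of $\mathcal O(\Gamma)$. Away from threshold, to which we return in Section 3, only the soft region generates $\ln\Gamma$. There the top quarks are described by the heavy-quark Lagrangian [14]

$$
\mathcal L=\bar h\Big(iv\!\cdot\! D+\frac{i\Gamma}{2}\Big)h+\frac1{2m}\,\bar h\Big(\Pi^2+\frac{C_{\rm mag}}{2}\,g\,\sigma_{\mu\nu}G^{\mu\nu}\Big)h+\dots,\qquad \Pi=iD_\perp . \tag{2}
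$$

The bottom quarks are described likewise, with $m\to m_b$ and no width. The hard region supplies production vertices, decay vertices, and contact vertices in which a top propagator is shrunk to a point. The W propagators are kept unexpanded in these vertices.

At leading power, a top quark produced at the origin propagates to $v_i\tau_i$ with a factor $e^{-\Gamma\tau_i/2}$ and a Wilson line. Since $O$ does not resolve the residual momenta of the decay products, integrating over them places each decay at the same point in the amplitude and in its conjugate. The cross section thus becomes an incoherent average over decay times,

$$
\langle\!\langle\,\cdots\rangle\!\rangle=\int_0^\infty d\tau_1\,d\tau_2\;\Gamma^2e^{-\Gamma(\tau_1+\tau_2)}\,(\cdots). \tag{3}
$$

At fixed $\tau_i$, the colour charge $\mathbf T_i$ moves along $v_i$ up to $v_i\tau_i$ and along $u_i$ afterwards. The soft fields evolve unitarily in the presence of these charges and of the incoming partons. Let $\mathcal W_0$ be the product of $O$ and the squared on-shell decay amplitudes. It is a matrix in the top spins and the unit operator in colour, position and the soft Fock space. The soft evolution therefore cancels and the NtWA results, which is the theorem of Ref. [8].

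At the next power exactly one suppressed vertex occurs. There are four cases.

**(i) Contact vertices.** These include the singly resonant diagrams. Operators with $v\cdot D$ acting on a top field reduce, by the equation of motion, to contact vertices and constants of $\mathcal O(\Gamma/m)$. Total derivatives with respect to a decay point do the same after integration by parts in (3). All these terms carry an explicit factor $\Gamma/m$. They multiply a leading-power soft evolution, which cancels as before, so they generate no $\ln\Gamma$.

**(ii) Corrections at or before production.** These include the recoil of the production process against soft radiation. The subsequent evolution is of leading power and cancels. What remains is independent of the $\tau_i$ and scaleless.

**(iii) Insertions of the subleading Hamiltonian $V$ after production.** Amplitude and conjugate combine to $i\int dt\,\langle[V(t),\mathcal W_0]\rangle$. The only part of $V$ that does not commute with $\mathcal W_0$ is the chromomagnetic operator of a top quark, which rotates its spin.

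**(iv) Terms linear in the residual momenta in the decay vertices and in $O$.** Gauge invariance turns these momenta into the operators $\Pi$. Ordering ambiguities and explicit field strengths have dimension two and enter one power later. These terms are thus fixed by their form at zero gluon field, which is reparametrization invariance [15]. A top quark with momentum $mv+\Pi$ decays like a correspondingly boosted on-shell quark. The bottom quark enters $O$ with its momentum at the decay plus the subsequent change of its $\Pi$.

Only (iii) and (iv) remain. Let $\mathbb F^{\mu\nu}$ be the field strength contracted with the quark's colour charge $g\mathbf T$, with the sign convention of the Lorentz force. The Heisenberg equations of (2) for $\Pi$ and the spin $\Sigma$ are

$$
\frac{d\Pi^\mu}{d\tau}=\mathbb F^{\mu\nu}v_\nu,\qquad \frac{d\Sigma^\mu}{d\tau}=\frac{C_{\rm mag}}{m}\,\mathbb F_\perp^{\mu\nu}\,\Sigma_\nu , \tag{4}
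$$

where $\perp$ projects both indices orthogonally to $v$. They are the operator form of the classical equations of Ref. [16]. The initial values belong to case (ii).

In the top rest frame, the electric field boosts the decaying state and the magnetic field rotates it. For $C_{\rm mag}=1$ the two combine to a single Lorentz transformation generated by $\mathbb F/m$. Since the decay distribution is covariant, this transformation can be applied to the decay products instead. With $\mathcal F_i=\langle\mathbb F_i\rangle$ evaluated at leading power, we define

$$
\Lambda_i^{\mu\nu}=\int_0^{\tau_i}d\tau\,\mathcal F_i^{\mu\nu}(v_i\tau),\qquad
J_i^\mu=\int_0^\infty d\lambda\;\mathcal F_i^{\mu\nu}(v_i\tau_i+u_i\lambda)\,u_{i\nu}. \tag{5}
$$

The part of the soft region that can contain $\ln\Gamma$ is then

$$
\delta\sigma[O]=\int d\sigma_{\rm NtWA}\sum_{i=1,2}\Big\langle\!\!\Big\langle\;\frac{\Lambda_i^{\mu\nu}}{m}\sum_{f\in i}p_{f\nu}\frac{\partial O}{\partial p_f^\mu}+J_i^\mu\frac{\partial O}{\partial p_{b_i}^\mu}\Big\rangle\!\!\Big\rangle , \tag{6}
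$$

where $f\in i$ runs over the three decay products of resonance $i$.

For b jets there is one more NLO term, because a soft gluon inside a jet changes $O$ linearly in its momentum $k$. This change multiplies the eikonal emission probability. The products of eikonal currents are real, and $\Gamma$ enters only through $\phi_i=\langle\!\langle e^{ik\cdot v_i\tau_i}\rangle\!\rangle=\Gamma/(\Gamma-iv_i\!\cdot\! k)$. The energy integrals are $\int dk^0\,{\rm Re}\,\phi_i$ and $\int dk^0\,{\rm Re}\,(\phi_1\phi_2^*)$. Both integrands fall like $\Gamma^2/(k^0)^2$, so this term is of $\mathcal O(\Gamma)$ without a logarithm.

For leptonic observables the reduction holds at every order in $\alpha_s$. Additional hard partons add Wilson lines, which does not affect (i)–(iii). In (iv) the hadronic decay products are summed inclusively. This gives the local operator expansion of semileptonic decays, which has no independent operator at order $1/m$ [15,17]. Equation (6) then holds with a sum over hard multiplicities and with $C_{\rm mag}$ multiplying the magnetic part of $\Lambda_i$. In particular, it vanishes for $O=1$ at every order.

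## 3 Analytical results on finite-top-width effects at NLO

At $\mathcal O(\alpha_s)$, $\mathbb F_i$ is contracted with one gluon from any Wilson line $j$, in the amplitude or in its conjugate. The colour factor is $\mathbf T_i\cdot\mathbf T_j$ for all orderings, and the non-abelian part of the field strength gives $f^{abb}=0$. Real and virtual contributions thus add up to the retarded commutator of the gluon field. Hence $\mathcal F_i=\alpha_s\sum_j\langle\mathbf T_i\cdot\mathbf T_j\rangle F_j$, where $F_j$ derives from the Liénard–Wiechert potential $A^\mu=w^\mu/(w\cdot z)$. Here $w$ is the retarded velocity of the source and $z$ the null separation from it.

All points $x$ in (5) lie inside the future light cone of the origin, and this eliminates most sources:

- The incoming lines are timelike separated from $x$ and produce no field there.
- A massless line leaving the origin along $n$ produces the pure gauge $A^\mu=\partial^\mu\ln(n\cdot x)$.
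- A massive line meets the past light cone of one of its own points only at that point, so its self-field is scaleless.

Only the other heavy-quark line contributes, with the colour factor $\kappa=\langle\mathbf T_1\cdot\mathbf T_2\rangle$.

This factor is $-4/3$ for a singlet pair and $1/6$ for an octet. For all helicities, the $gg\to t\bar t$ tree amplitude is proportional to $\{T^a,T^b\}+y[T^a,T^b]$ [18]. Here $y=\beta\cos\vartheta$, with $\beta$ and $\vartheta$ the top velocity and scattering angle in the partonic rest frame. The singlet, symmetric octet and antisymmetric octet therefore have weights $2:5:9y^2$. Independently of the spins,

$$
\kappa_{q\bar q}=\frac16,\qquad \kappa_{gg}=\frac{9y^2-11}{6\,(7+9y^2)} . \tag{7}
$$

We write $(a\wedge b)^{\mu\nu}=a^\mu b^\nu-a^\nu b^\mu$ and contract tensors with vectors on their second index. We also set

$$
\begin{gathered}
\cosh\chi=v_1\!\cdot\! v_2,\qquad \cosh\eta_1=u_1\!\cdot\! v_2,\qquad \cosh\eta_2=u_2\!\cdot\! v_1,\\
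S=\sinh\chi,\qquad s_i=\sinh\eta_i,\qquad D_i=\cosh(\chi+\eta_i)-u_i\!\cdot\! v_i .
\end{gathered}\tag{8}
$$

A unit charge with constant velocity $w$ has the field $z\wedge w/|z|_w^3$, where $z$ is measured from any point on its path. Here $(a,b)_w=(a\cdot w)(b\cdot w)-a\cdot b$ is the Euclidean product in its rest frame, and $|a|_w^2=(a,a)_w$. An elementary integration in that frame gives

$$
G(d,q;w)\equiv\int_0^\infty d\lambda\,\frac{(d+q\lambda)\wedge w}{|d+q\lambda|_w^3}
=\frac{\big(d/|d|_w+q/|q|_w\big)\wedge w}{|d|_w|q|_w+(d,q)_w}. \tag{9}
$$

The integral of a stable partner's field over $0<\tau<\infty$ is scaleless and may be subtracted from $\Lambda_i$. Then $\Lambda_i$ and $J_i$ are finite and homogeneous of degree $-1$ in $(\tau_1,\tau_2)$. Similar $1/\tau$ tails of long-range forces underlie the logarithmic soft theorems [19]. A logarithm can arise in (3) only if one decay occurs much earlier than the other.

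*Early top decay, $\tau_1\ll\tau_2$.* The top quark misses the field after $\tau_1$, and the bottom quark moves through the field of the antitop:

$$
\Lambda_1=-\frac{\kappa\alpha_s}{\tau_1}\,\frac{v_1\wedge v_2}{S^3},\qquad
J_1=\frac{\kappa\alpha_s}{\tau_1}\,G(v_1,u_1;v_2)\cdot u_1 . \tag{10}
$$

*Early antitop decay, $\tau_2\ll\tau_1$.* The top quark crosses the light cone of this decay at $\tau=e^\chi\tau_2$. Its separation from the decay point is then $z=\tau_2S\,\ell$, where

$$
\ell=v_1+e_1,\qquad e_1=\frac{v_1\cosh\chi-v_2}{S},\qquad \ell^2=0,\quad \ell\cdot v_1=1,\quad \ell\cdot v_2=e^\chi .
$$

The potential jumps on the cone, which produces the field $2\delta(z^2)\,z\wedge[u_2/(u_2\!\cdot\! z)-v_2/(v_2\!\cdot\! z)]$. Using $\int d\tau\,2\delta(z^2)=1/(\tau_2S)$, we find

$$
\Lambda_1=\frac{\kappa\alpha_s}{\tau_2}\left[-e^{-\chi}\frac{v_1\wedge v_2}{S^3}
+\frac1S\Big(\frac{\ell\wedge u_2}{\ell\cdot u_2}-\frac{v_1\wedge v_2}{S}\Big)
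+\frac1S\,G(\ell,v_1;u_2)\right]. \tag{11}
$$

The three terms are the missing field of the antitop, the radiation pulse from its decay, and the field of the $\bar b$ quark. The impulse $J_1$ has no $1/\tau_2$ term.

After the sum of these two limits is subtracted, the remainder is of $\mathcal O(1/(\tau_1+\tau_2))$. It gives no logarithm, since $\langle\!\langle1/(\tau_1+\tau_2)\rangle\!\rangle=\Gamma$. In $4-2\epsilon$ dimensions each $1/\tau_i$ term gives

$$
\mu^{2\epsilon}\,\Gamma\int_0^\infty d\tau\,\tau^{-1+2\epsilon}e^{-\Gamma\tau}=\Gamma\Big[\frac1{2\epsilon}+\ln\frac\mu\Gamma+\mathcal O(1)\Big]. \tag{12}
$$

The full cross section is finite, so the pole cancels against the hard contribution (i), which replaces $\mu$ by a scale of order $m$.

To add (10) and (11), we use $e^{-\chi}+S=\cosh\chi$ and

$$
G(\ell,v_1;u_2)=\frac{\big(\ell/(\ell\cdot u_2)+v_1/s_2\big)\wedge u_2}{e^{\eta_2}\,\ell\cdot u_2-1},\qquad S\,(\ell\cdot u_2-e^{-\eta_2})=D_2 .
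$$

This yields our first main result. Through NLO,

$$
\boxed{\;\sigma[O]-\sigma_{\rm NtWA}[O]=\int d\sigma^{\rm LO}_{\rm NtWA}\sum_f\delta p_f^\mu\,\frac{\partial O}{\partial p_f^\mu}+\mathcal O\Big(\frac\Gamma m\Big),\qquad
\delta p_f=\kappa\,\alpha_s\Gamma L\,\Big(\frac{\omega_i\cdot p_f}{m}+\delta_{fb_i}\,j_i\Big)\;} \tag{13}
$$

for $f\in i$, with

$$
\begin{aligned}
\omega_1&=-\frac{1+\cosh\chi}{S^3}\,v_1\wedge v_2+\frac1{D_2}\Big[(\coth\chi+\coth\eta_2)\,v_1-\frac{v_2}{S}\Big]\wedge u_2,\\
j_1&=\frac1{D_1}\Big[\Big(\frac{v_1}{S}+\frac{u_1}{s_1}\Big)\wedge v_2\Big]\cdot u_1 .
\end{aligned}\tag{14}
$$

The quantities $\omega_2$ and $j_2$ follow from $1\leftrightarrow2$. The result includes all spin correlations and the full dependence on $m_b$. The displacement preserves the W virtualities, so the W width enters only through the Born weight.

The integral in (13) converges. A zero of $D_i$ occurs when a bottom quark heads directly for the other top quark, and (14) then grows only as the inverse angle. The $1/s_i$ singularities are integrable over $d^3u_i$. At threshold $\omega_i\sim\beta^{-2}$, while the measure is $\beta^2d\beta$.

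It remains to check the separate region $\beta^2\sim\Gamma/m$, which contributes at relative order $\beta^3(\alpha_s/\beta)^n$. We expand $O$ about threshold kinematics.

- The constant term gives the imaginary part of the Coulomb Green function at energy $E+i\Gamma$ [20], folded with the smooth parton luminosity. By analyticity, this equals the zero-width function folded with the luminosity smeared by a Lorentzian. Such a smearing changes a smooth function by $\mathcal O(\Gamma)$, without a logarithm.
- The term linear in the relative momentum vanishes in an S wave.
- The remaining terms are of order $\alpha_s^n(\Gamma/m)^{(5-n)/2}$.

This region therefore affects neither $a_{11}$ nor $a_{22}$.

Two checks of (14) are available. The first is momentum conservation, which was not imposed. The $u_1$-dependent terms of $\omega_2\cdot v_2+j_1$ add up to

$$
\frac{v_2}{D_1}\Big[(\coth\chi+\coth\eta_1)\cosh\eta_1-\frac{u_1\!\cdot\! v_1}{S}-\frac1{s_1}\Big]=\frac{v_2}{S}.
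$$

The $u_2$-dependent terms likewise give $v_1/S$. The first terms of $\omega_1$ and $\omega_2$ give $-(v_1+v_2)/S$. Hence $\sum_f\delta p_f=0$ for arbitrary $m_b$.

The second check is the invariant mass $M_1$ of the top decay products, which shifts by

$$
\delta M_1=\kappa\alpha_s\Gamma L\;v_1\!\cdot\! j_1=\kappa\alpha_s\Gamma L\,(\coth\chi-\coth\eta_1). \tag{15}
$$

For this particular observable, the logarithm can also be extracted from the tails of the known line-shape distortion. The bracket in (15) is exactly the prefactor obtained from Feynman diagrams in Eq. (A.7) of Ref. [10].

The normalization can be tested at small $\beta$, where the distortion for opposite unit charges is $-(\alpha/\beta)\arctan\zeta$, with $\zeta=(M_1^2+M_2^2-2m^2)/(2m\Gamma)$ [10]. The Born distribution of $\zeta$ is $1/[\pi(1+\zeta^2)]$ for $|\zeta|\lesssim m/\Gamma$, so that $\langle\zeta\arctan\zeta\rangle=L+\mathcal O(1)$. This gives $\delta M_1=-\alpha\Gamma L/(2\beta)$, in agreement with (15) for $\kappa\alpha_s\to-\alpha$.

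For $m_b\ll m$ the result simplifies. With $e^\chi=(1+\beta)/(1-\beta)$, all shifts become proportional to

$$
\Delta=\kappa\,\alpha_s\Gamma L\,\frac{(1-\beta)^2}{2\beta}. \tag{16}
$$

Decomposing $u_2$ along $v_1\pm e_1$ and the transverse plane, we obtain

$$
\kappa\alpha_s\Gamma L\,\omega_1=\Delta\Big[-\frac{1+\beta}{\beta}\,e_1\wedge v_1+(v_1+e_1)\wedge a\Big],\qquad a=\cot\frac\theta2\;\hat n_\perp . \tag{17}
$$

Here $\theta$ is the angle between the $\bar b$ and the top quark in the antitop rest frame. The unit vector $\hat n_\perp$ points along the $\bar b$ momentum transverse to the $t\bar t$ axis. In the top rest frame, with $\hat{\mathbf n}$ and $\hat{\mathbf z}$ the directions of the $b$ quark and the antitop,

$$
\kappa\alpha_s\Gamma L\,j_1=\Delta\Big(1,\;\frac{\hat{\mathbf n}-\hat{\mathbf z}}{1-\hat{\mathbf n}\cdot\hat{\mathbf z}}\Big). \tag{18}
$$

The screening factor $(1-\beta)^2$, known from line shapes [9,10], thus governs the logarithm in every smooth observable.

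As an example we take the invariant mass $M_{e^+b}$, whose mass sensitivity was stressed in Ref. [6], with on-shell W bosons. The Lorentz transformation $\omega_1$ drops out. After integration over the antitop decay the top quark is unpolarized at this order, so the positron azimuth about $\hat{\mathbf n}$ is uniform. Only the part $\Delta\,(1,\hat{\mathbf n})$ of (18) survives. It rescales the bottom momentum, whose energy is $(m^2-m_W^2)/(2m)$. The logarithm therefore acts on smooth weights as a dilatation,

$$
M_{e^+b}^2\to M_{e^+b}^2\Big(1+\frac{2m\langle\Delta\rangle}{m^2-m_W^2}\Big), \tag{19}
$$

where $\langle\Delta\rangle$ is the average over Born events. By (7), $\Delta$ has a fixed sign in each partonic channel. Thus $a_{11}\neq0$ in each channel, and the estimate $\mathcal O(\Gamma/m)$ fails asymptotically even for the first moment.

At LO, $\langle M_{e^+b}^2\rangle=m^2(1-r^2)/[2(1+2r)]$ with $r=m_W^2/m^2$. A mass extracted from this moment in the NtWA is therefore shifted by

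$$
\delta m=\frac{(1+r)(1+2r)}{1+4r+r^2}\,\langle\Delta\rangle\simeq0.91\,\langle\Delta\rangle . \tag{20}
$$

For orientation, take $m=172.5$ GeV, $\Gamma=1.33$ GeV and $\alpha_s=0.108$, so that $\alpha_s\Gamma L\simeq0.70$ GeV. At $\beta=1/2$ and $\vartheta=90^\circ$, Eq. (16) gives $\Delta\simeq-46$ MeV for $gg$ and $+29$ MeV for $q\bar q$.

## 4 Analytical results on finite-top-width effects beyond NLO

We now restrict $O$ to the lepton momenta and drop terms in the coefficients that vanish for $m_b/m\to0$. As shown in Section 2, Eq. (6) holds at all orders for these observables.

The contribution of an early decay at time $\tau$ involves the single soft scale $1/\tau$. At $\mu=1/\tau$ its soft matrix element has no large logarithm, so the one-gluon result with $\alpha_s(\mu)$ suffices at leading logarithmic accuracy. The remaining logarithms come from evolving $C_{\rm mag}$ and the hard functions for production and for the early decay from $m$ down to $\mu$. We use the variable

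$$
\xi(\mu)=\int_\mu^m\frac{d\mu'}{\mu'}\frac{\alpha_s(\mu')}{\pi}=\frac2{\beta_0}\ln\frac{\alpha_s(\mu)}{\alpha_s(m)},\qquad \beta_0=11-\tfrac23n_f , \tag{21}
$$

in terms of which $C_{\rm mag}=e^{-C_A\xi/2}$ [14].

The hard functions contain any number of partons, and their one-loop evolution is known from the theory of non-global logarithms [21]. Transferred to the measured colour operator $X$, it reads

$$
\frac{dX}{d\xi}=-\sum_{i,j}\int\frac{d^2\hat k}{4\pi}\,W_{ij}\Big[\mathbf T_i^b\,X_{+g}^{bc}\,\mathbf T_j^c-\tfrac12\{\mathbf T_i\!\cdot\!\mathbf T_j,X\}\Big]+i[\Phi,X],
\qquad W_{ij}=\frac{(k^0)^2\,p_i\!\cdot\! p_j}{(p_i\!\cdot\! k)(p_j\!\cdot\! k)} . \tag{22}
$$

Here $X_{+g}$ is the operator with an additional gluon in direction $\hat k$, and $\Phi$ contains the Coulomb and Glauber phases. In general (22) is an infinite hierarchy. For the two operators needed here it closes, with full colour dependence.

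*Production.* Massless partons leaving the origin produce no field inside the light cone. Hence $X=\mathbf T_1\cdot\mathbf T_2$ at every multiplicity, and $X_{+g}^{bc}=\delta^{bc}X$. By colour conservation, $\Phi$ reduces to $\mathbf T_1\cdot\mathbf T_2$, the product of the two incoming charges, and constants. All of these commute with $X$.

After the symmetric sum over $i$ and $j$, the bracket in (22) equals $-\frac12[\mathbf T_i^b,[\mathbf T_j^b,X]]$. The double commutator is $C_AX$ for $i=j\in\{1,2\}$, is $-C_AX$ for $\{i,j\}=\{1,2\}$, and vanishes otherwise. In particular, no collinear singularity appears. The angular averages of $W_{11}$ and $W_{22}$ are 1, and that of $W_{12}$ is $\chi\coth\chi$. Therefore

$$
\frac{dX}{d\xi}=-\gamma_0X,\qquad \gamma_0=C_A(\chi\coth\chi-1). \tag{23}
$$

*Decay.* The first term of (17) depends only on the total charge of the decay products and does not evolve further. The second term is the radiation pulse. For several partons it involves $\sum_j\mathbf T_j^a\,f(\hat n_j)$, where $f$ is a component of the vector $a$. After the sum over final-state colours, this octet operator is proportional to $\mathbf T_2^a$. The coefficient is $-X_f/C_F$, where

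$$
X_f=\sum_jf(\hat n_j)\,\mathbf T_0\!\cdot\!\mathbf T_j
$$

and $\mathbf T_0=-\sum_j\mathbf T_j$ is the charge of the incoming antitop. For this subprocess $\Phi$ is a constant.

The double commutators in (22) contribute

$$
-\frac{C_A}2\sum_j\mathbf T_0\!\cdot\!\mathbf T_j\,f(\hat n_j)\int\frac{d^2\hat k}{4\pi}\,\big(2W_{0j}-W_{00}-W_{jj}\big).
$$

The new gluon adds the term $-if^{abc}\,\mathbf T_0^a\,f(\hat k)$ to $X_{+g}^{bc}$. Placed between $\mathbf T_i^b$ and $\mathbf T_j^c$, its colour factor is

- $\frac{C_A}2\mathbf T_0\cdot\mathbf T_j$ for $i=j\neq0$,
- $-\frac{C_A}2\mathbf T_0\cdot\mathbf T_j$ for each of the pairs $(0,j)$ and $(j,0)$,
- $\frac{C_A}2\sum_j\mathbf T_0\cdot\mathbf T_j$ for $i=j=0$.

All other pairs cancel by antisymmetry. Thus $X_f$ keeps its form and only $f$ evolves. In the antitop rest frame, $W_{00}=1$, $W_{0j}=1/(1-\hat k\cdot\hat n_j)$ and $W_{jj}=0$, so that

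$$
\frac{df(\hat n)}{d\xi}=\frac{C_A}2\int\frac{d^2\hat k}{4\pi}\,\frac{1+\hat k\cdot\hat n}{1-\hat k\cdot\hat n}\,\big[f(\hat k)-f(\hat n)\big]. \tag{24}
$$

A constant $f$ is stationary, as colour conservation requires. The kernel is diagonal in spherical harmonics. With the harmonic numbers $H_l$ and $\int_{-1}^1dx\,(1-P_l(x))/(1-x)=2H_l$, its eigenvalues are $-C_A(H_l-\frac12)$ for $l\ge1$.

Differentiating $\ln(1-x)={\rm const}-\sum_{l\ge1}\frac{2l+1}{l(l+1)}P_l(x)$ gives the harmonic decomposition of $a$. Including (23), its components and their total anomalous dimensions are

$$
a=\sum_{l\ge1}a_l,\qquad a_l=\frac{2l+1}{l(l+1)}\sin\theta\,P_l'(\cos\theta)\,\hat n_\perp,\qquad
\gamma_l=\gamma_0+C_A\big(H_l-\tfrac12\big). \tag{25}
$$

For a component with anomalous dimension $\gamma$, the integral over the early decay time replaces $\alpha_sL$ by

$$
K(\gamma)=\int_\Gamma^m\frac{d\mu}{\mu}\,\alpha_s(\mu)\,e^{-\gamma\xi(\mu)}=\frac\pi\gamma\Big(1-e^{-\gamma\xi(\Gamma)}\Big)
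=\alpha_sL+\frac{\beta_0-2\gamma}{4\pi}\,\alpha_s^2L^2+\dots, \tag{26}
$$

with $\alpha_s=\alpha_s(m)$. In (17), only $e_1\wedge a$ is a rotation in the top rest frame, so only this term carries $C_{\rm mag}$. We arrive at our second main result. The leptons from the top decay are displaced by

$$
\boxed{\;\delta p_f=\frac\Gamma m\,\kappa\,\frac{(1-\beta)^2}{2\beta}\left\{-\frac{1+\beta}\beta\,K(\gamma_0)\,e_1\wedge v_1+\sum_{l\ge1}\Big[K(\gamma_l)\,v_1+K\big(\gamma_l+\tfrac{C_A}2\big)\,e_1\Big]\wedge a_l\right\}\cdot p_f\;} \tag{27}
$$

and those from the antitop decay by the same expression with $1\leftrightarrow2$. The sum over $l$ is taken after integration against the smooth weight. Inserted into (13), the second-order term of (26) gives the NNLO coefficient $a_{22}$ as an integral over Born events, without the two-loop off-shell amplitude.

As an example we consider the mean positron energy. For top polarization $\mathbf P_1$, the mean positron momentum in the top rest frame is proportional to $(1,\mathbf P_1/3)$. For antitop polarization $\mathbf P_2$, the $\bar b$ direction is distributed as $1+\alpha_b\,\mathbf P_2\cdot\hat n$, with $\alpha_b=(1-2r)/(1+2r)$. Only $l=1$ contributes, and $\langle a_1\rangle=\alpha_b\mathbf P_{2\perp}/2$.

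The individual polarizations vanish at Born level. Let $c_\perp=\langle\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y\rangle$ be the spin correlation transverse to the $t\bar t$ axis. In the partonic rest frame $e_1^0=\beta v_1^0$ and $a^0=0$, and (27) gives

$$
\frac{\delta\langle E_{e^+}\rangle}{\langle E_{e^+}\rangle}=-\frac\Gamma m\,\kappa\,\frac{(1-\beta)^2}{2\beta}\left\{(1+\beta)K(\gamma_0)+\frac{\alpha_bc_\perp}{6}\Big[K\big(\gamma_0+\tfrac{C_A}2\big)+\beta K(\gamma_0+C_A)\Big]\right\} \tag{28}
$$

at fixed $\beta$ and $|\cos\vartheta|$. The same relative shift applies in the laboratory frame, because the Born process is forward–backward symmetric.

For the parameters used above and $n_f=4$, $K(\gamma_0)$ is $0.53$ at NLO, $0.66$ at NNLO and $0.77$ after summation. The higher orders thus enlarge the NLO logarithm by almost one half. The first term of (28) is then about $6\times10^{-4}$ in the $gg$ channel. The logarithms are therefore compatible with the per-cent size of FtW effects found in Ref. [6]. They stay small because of the colour factor (7) and the screening factor in (16). A zero-width extrapolation of a non-constant observable should nevertheless include them, and Eqs. (13) and (27) fix their coefficients without new fit parameters.

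Two limitations remain. Beyond NNLO, Eq. (27) sums the series generated by the one-loop anomalous dimensions at fixed $\beta$. It does not include Coulomb singularities at threshold, or possible super-leading logarithms [21] induced by higher-order soft matrix elements. Moreover, the expansion does not apply within a distance of $\mathcal O(\Gamma)$ of the $M_{e^+b}$ endpoint, where a full off-shell calculation is still needed.
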